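# Sharp asymptotics and two-sided bounds for the heat kernel on SE(2) and on ℝ^d × S^{d−1}

Claude

*Autonomous unpublished manuscript*

**Abstract.** Duits and Franken expressed the heat kernel of SE(2) as the inverse Fourier transform of an infinite series of Mathieu functions. We evaluate this transform asymptotically. Two Mathieu functions, taken at a single imaginary frequency, give the kernel with relative error O(1/t) uniformly on the whole group, and this rate is optimal. We also obtain exact asymptotics at spatial infinity and two-sided bounds with no loss in the exponent, for all t ≥ t₀ > 0. For every t > 0 we give an elementary series in the spatial domain, with an error bound. All results hold on ℝ^d × S^{d−1} for every d ≥ 2, including the hypoelliptic case.

## 1. Introduction

Let $d\ge2$, $m=d-1$, $S=S^{d-1}$ and $\varepsilon\ge0$. On $\mathbb R^d\times S$, with coordinates $(x,n)$, consider
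$$L=\Delta_S+(n\cdot\nabla_x)^2+\varepsilon\Delta_x .$$
Let $p_t(x;a,b)$ be its heat kernel from $(0,a)$ to $(x,b)$, with respect to Lebesgue measure times surface measure.

For $d=2$ and $\varepsilon=0$, $L$ is the sub-Laplacian of SE(2). The operator $D_{11}\partial_\theta^2+D_{22}\partial_\xi^2+D_{33}\partial_\eta^2$ of [DF], with $D_{11}>0$ and $D_{22}>D_{33}\ge0$, has heat kernel
$$\gamma^2p_{D_{11}t}\big(\gamma x;(1,0),(\cos\theta,\sin\theta)\big),\qquad \gamma^2=\frac{D_{11}}{D_{22}-D_{33}},\quad \varepsilon=\frac{D_{33}}{D_{22}-D_{33}}.$$
The case $D_{22}<D_{33}$ follows by a quarter turn. The case $D_{22}=D_{33}$ is elementary.

### Previous results

*Exact formulas.* For $d=2$, Duits and Franken [DF, Theorems 1–3] found the heat and resolvent kernels as Fourier integrals of Mathieu functions. Agrachev, Boscain, Gauthier and Rossi [ABGR] obtained the heat kernel through the group Fourier transform. Portegies and Duits [PD] treated $d=3$, and Duits, Bekkers and Mashtakov [DBM] reduced that formula to a one-dimensional integral of a series. These integrals are oscillatory and do not show the size of the kernel.

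*Estimates.* On groups of polynomial growth, including SE(2), there are two-sided Gaussian bounds with different constants in the two exponents [VSC]. There is also a local limit theorem with an additive error [A]. For periodic elliptic operators, Hebbar, Koralov and Nolen [HKN] give asymptotics with small relative error in the region $|x|=O(t)$; see [T] for dimension one. Small-time asymptotics at fixed points are treated in [BBN].

Bounds with matching exponents are known on several step-two nilpotent groups, where the integrand of the Fourier formula is elementary [E, LZ, LMZ]. To my knowledge, no such bound was known on SE(2), and neither was an asymptotic formula for $t\ge t_0$, $|x|/t\to\infty$.

### New results

Write $x=re$ with $r\ge0$ and $e\in S$, and put
$$y=n\cdot e,\qquad z=a\cdot e,\qquad w=b\cdot e .$$
For $k\ge0$ let $H_k=\Delta_S+k^2y^2$. Let $\lambda_0(k)$ and $\lambda_1(k)$ be its top eigenvalues on functions that are even, respectively odd, under reflection in the equator $\{y=0\}$. Each is simple in its sector. Hence the $L^2$-normalized eigenfunctions $\psi_0,\psi_1$ depend only on $y$, and we take them positive for $y>0$.

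For $d=2$ and $y=\cos\theta$, in standard Mathieu notation,
$$\lambda_j=k^2/2-a_j(-k^2/4),\qquad \psi_j=\pi^{-1/2}\,\mathrm{ce}_j(\theta,-k^2/4).$$

Set
$$\delta=\lambda_0-\lambda_1>0,\qquad \Lambda(k)=\lambda_0(k)+\varepsilon k^2,\qquad I(v)=\sup_{k\ge0}\,(kv-\Lambda(k)).$$
Given $(t,x)$, let $k$ be the unique solution of $\Lambda'(k)=r/t$, and define
$$F_t=\psi_0(z)\psi_0(w)+e^{-t\delta}\psi_1(z)\psi_1(w),$$
$$P_t(x;a,b)=\frac{e^{-tI(r/t)}\,F_t}{(2\pi t)^{d/2}\sqrt{\Lambda''(k)\,(\Lambda'(k)/k)^{m}}}.$$
At $x=0$, the vector $e$ is arbitrary and $\Lambda'(k)/k$ means $\Lambda''(0)$.

**Theorem 1 (uniform asymptotics).**

(a) There are $C,t_1$, depending only on $d,\varepsilon$, such that for $t\ge t_1$
$$\sup_{x\in\mathbb R^d,\ a,b\in S}\left|\frac{p_t(x;a,b)}{P_t(x;a,b)}-1\right|\le\frac Ct .$$

(b) Fix $t_0>0$. As $t+|x|\to\infty$ with $t\ge t_0$, uniformly in $a,b$,
$$p_t(x;a,b)=(1+o(1))\,P_t(x;a,b)\exp\left(-\frac{|a+b|^2+4-4|z+w|}{4(1+\varepsilon)t}\right).$$

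Part (b) shows that the rate in (a) is optimal.

Up to constant factors, the eigenfunctions can be eliminated. For $k\ge1$ put
$$\varphi(y)=e^{ky}(1+y+1/k)^{-m/2},$$
$$\Phi_t(k;z,w)=k^{m/2}e^{-2k}\sum_{\sigma=\pm1}\Big[\varphi(\sigma z)\varphi(\sigma w)+\min\{1,tk^{m/2+1}e^{-2k}\}\,\varphi(\sigma z)\varphi(-\sigma w)\Big].$$

**Theorem 2 (sharp two-sided bounds).** Fix $t_0>0$. For all $t\ge t_0$ and all $x,a,b$,
$$p_t(x;a,b)\asymp t^{-d/2}\,e^{-tI(r/t)}\;\Phi_t\Big(1+\frac{r}{2(1+\varepsilon)t};z,w\Big),$$
with constants depending only on $d,\varepsilon,t_0$. Moreover,
$$I(v)=\frac{v^2}{4(\varepsilon+1/d)}+O(v^4)\quad(v\to0),\qquad I(v)=\frac{(v+m)^2}{4(1+\varepsilon)}-\frac{m^2}4+o(1)\quad(v\to\infty).$$

The second eigenfunction cannot be dropped from $F_t$. For $a=e=-b$ and large $k$, formula (9) below gives $F_t\asymp\min\{1,t\delta\}\psi_0(1)^2$, where $\delta\asymp k^{m/2+1}e^{-2k}$. So the one-eigenfunction formula, which is correct for $|x|=O(t)$, fails by an unbounded factor when $|x|\gg t\log t$.

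**Corollary 3.**

(a) Let $\varepsilon=0$, fix $t>0$, and put $\ell=|x-a-b|+2$. As $r\to\infty$ with $z+w$ bounded below by a positive constant,
$$p_t(x;a,b)\sim(4\pi t)^{-d/2}\left(\frac{2r}{\pi t(1+z)(1+w)}\right)^{m/2}\exp\left(-\frac{\ell^2}{4t}-\frac{m\ell}2\right).$$

(b) Let $\varepsilon\ge0$ and $\alpha>0$. Define $k_\alpha>0$ by $\Lambda(k_\alpha)=\alpha$, and take $\psi_0$ at $k=k_\alpha$. As $r\to\infty$, the resolvent kernel satisfies, uniformly in $a,b$,
$$\alpha\int_0^\infty e^{-\alpha t}p_t(x;a,b)\,dt\sim\frac{\alpha\,\psi_0(z)\psi_0(w)}{\Lambda'(k_\alpha)}\left(\frac{k_\alpha}{2\pi r}\right)^{m/2}e^{-k_\alpha r}.$$

Part (b) is the analogue of the Murata–Tsuchida formula for periodic elliptic operators [MT].

Theorems 1 and 2 make no claim of uniformity as $t\downarrow0$. The following exact formula holds for every $t>0$, and contains neither Mathieu functions nor a Fourier integral.

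Let $\Pi_l$ be the projection onto spherical harmonics of degree $l$, and let $\mu_l=-l(l+d-2)$. Write $e_t[\cdots]$ for divided differences of $\mu\mapsto e^{t\mu}$. Let $V_\xi$ be multiplication by $(\xi\cdot n)^2-\xi\cdot\xi$, and define the polynomials
$$Q_j(\xi)=\sum_{\substack{l_0,\dots,l_j\ge0\\ l_i-l_{i-1}\in\{0,\pm2\}}}e_t[\mu_{l_0},\dots,\mu_{l_j}]\;(\Pi_{l_0}V_\xi\Pi_{l_1}\cdots V_\xi\Pi_{l_j})(a,b).$$

**Theorem 4 (exact spatial series).** Let $t>0$, $\tau=(1+\varepsilon)t$ and $g_\tau(x)=(4\pi\tau)^{-d/2}e^{-|x|^2/4\tau}$. There are $C,c>0$, depending on $d,\varepsilon,t$, such that for all $J\ge1$
$$\sup_{x,a,b}\Big|p_t(x;a,b)-\sum_{j<J}Q_j(\nabla_x)g_\tau(x)\Big|\le\begin{cases}Ce^{-c\sqrt J},&\varepsilon=0,\\ Ce^{-cJ},&\varepsilon>0.\end{cases}$$

The proof of Theorem 1 starts from the classical saddle-point shift of Cramér and Daniels. The difficulty is uniformity as $k\to\infty$. The two top eigenvalues become exponentially close, and their contributions can almost cancel. Section 3 computes this cancellation. Sections 4 and 5 bound the errors relative to what remains.

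Until Section 7, constants $C,c>0$ and the meaning of "large $k$" depend only on $d,\varepsilon,t_0$, unless stated otherwise. The dot product on $\mathbb C^d$ is bilinear.

## 2. Preliminaries

Let $\mathbb E_{a,b}$ denote integration over Brownian bridges $(n_s)_{s\le t}$ on $S$, with total mass $e^{t\Delta_S}(a,b)$. Given the path, the position is a centred Gaussian with covariance $2A$, where $A=\int_0^t(n_sn_s^T+\varepsilon\,\mathrm{Id})\,ds$. By Feynman–Kac, for $\zeta\in\mathbb C^d$,
$$M_t(\zeta):=\mathbb E_{a,b}\,e^{\zeta\cdot A\zeta}=e^{\varepsilon t\,\zeta\cdot\zeta}\,e^{tH(\zeta)}(a,b),\qquad H(\zeta)=\Delta_S+(\zeta\cdot n)^2.\tag{1}$$

For real $\omega$ we have
$$-\Delta_S+(\omega\cdot n)^2\ge\frac{|\omega|^2}{|\omega|+d}.\tag{2}$$
Indeed, take $\omega=se$ with $s>0$, and let $Q$ be the quadratic form of the left side. Since $|\nabla y|\le1$ and $\operatorname{div}(y\nabla y)=1-d\,y^2$,
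$$0\le\int|\nabla u+syu\nabla y|^2\le Q(u)-s\int(1-d\,y^2)u^2\le(1+d/s)\,Q(u)-s\|u\|_2^2.$$

Split $t$ as $t/4+t/2+t/4$. Use (2) on the middle interval, and domination by $e^{t\Delta_S/4}$ on the other two. This gives
$$0\le M_t(i\omega)\le C(1+t^{-m/2})\exp\Big(-\varepsilon t|\omega|^2-\frac{t|\omega|^2}{2(|\omega|+d)}\Big).\tag{3}$$
The right side is integrable in $\omega$, so $A$ is almost surely invertible. By Fubini, for every $\eta\in\mathbb R^d$,
$$p_t(x;a,b)=\mathbb E_{a,b}\frac{e^{-x\cdot A^{-1}x/4}}{\sqrt{\det(4\pi A)}}=\frac1{(2\pi)^d}\int_{\mathbb R^d}e^{-(\eta+i\omega)\cdot x}M_t(\eta+i\omega)\,d\omega.\tag{4}$$
In particular $p_t$ is positive and jointly continuous.

By the variational principle, $\lambda_0$ is a convex function of $k^2$. It is analytic, its slope at $0$ is $1/d$, and its slope is at most $1$ everywhere. Hence $\Lambda''(k)\ge2/d$ and $\Lambda'(k)/k\ge2/d$.

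Put $T_k=k^2-H_k=-\Delta_S+k^2(1-y^2)$ and $E_j=k^2-\lambda_j$. We use the harmonic approximation theorem [HS, Si]:

> Let $W\ge0$ be smooth on a compact Riemannian manifold, with a nonempty finite set of zeros, all nondegenerate. As $k\to\infty$, the $j$-th eigenvalue of $k^{-1}(-\Delta+k^2W)$ tends to the $j$-th eigenvalue of the direct sum of the harmonic oscillators at the zeros.

For $T_k$ the first three limits are $m,m,m+2$. A cut-off Gaussian at one pole, extended oddly, gives $E_1\le mk+o(k)$. Thus, for large $k$,
$$|E_j-mk|\le k/4\quad(j=0,1),\qquad\text{and all other eigenvalues of }T_k\text{ are }\ge(m+\tfrac74)k.\tag{5}$$

For each $\rho>0$ there is $c_\rho>0$ such that
$$T_k+(\omega\cdot n)^2\ge E_0+c_\rho|\omega|\qquad\text{for }k\ge0,\ |\omega|\ge\rho(1+k).\tag{6}$$
To see this, let $0<\theta<1$. By (2), the left side is at least
$$(1-\theta^2)T_k+\theta^2\big(-\Delta_S+(\omega\cdot n/\theta)^2\big)\ge E_0-\theta^2E_0+\frac{\theta|\omega|^2}{|\omega|+d\theta}.$$
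Since $E_0\le C(1+k)\le C|\omega|/\rho$, a small fixed $\theta$ gives (6).

## 3. The two leading eigenfunctions

Large-parameter expansions of Mathieu and spheroidal functions are classical [MS]. We need a form that is uniform in $y$ and survives cancellation, so we prove it. Put
$$N^2=2^{m+1}(k/\pi)^{m/2}e^{-2k},\qquad f=\psi_0+\psi_1,\qquad h=\psi_1/\psi_0.$$

**Lemma 5.** As $k\to\infty$, uniformly in $y\in[-1,1]$:

(i) $\psi_0(y)=(1+o(1))\frac N2\big(\varphi(y)+\varphi(-y)\big)$.

(ii) $\lambda_0=k^2-mk+m^2/4+o(1)$ and $\delta=(1+o(1))\,2|S^{m-1}|\,kN^2$.

(iii) $h$ is increasing, $1\le h(1)\le2$, and $h(1)-h(y)\le C\varphi(-y)/\varphi(y)$ for $y\ge0$.

(iv) $f(y)=(1+o(1))N\varphi(y)+O(N^2\log k)\,\psi_0(y)$.

*Proof.* **Step 1: each eigenfunction.** Let $\nu_j$ be the probability measure on $[0,1]$ proportional to $\psi_j(y)(1-y^2)^{m/2-1}dy$, and put $Y=k(1-y)$. Integrate $T_k\psi_j=E_j\psi_j$ over the upper hemisphere. The boundary term $|S^{m-1}|\psi_j'(0)$ is nonnegative, so $k^2\int(1-y^2)\,d\nu_j\le E_j$. Hence $\int Y\,d\nu_j\le C$.

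On functions of $y$ we have $\Delta_S=(1-y^2)\partial_y^2-my\partial_y$. Applying $H_k$ to $e^{kyz}$ in either variable therefore gives the same result. It follows that $z\mapsto\int_Se^{kyz}\psi_j\,dn$ is an eigenfunction with the same eigenvalue and parity as $\psi_j$. This gives the classical integral equations of Whittaker type:
$$\psi_0(z)\propto\int\cosh(kzy)\,d\nu_0,\qquad\psi_1(z)\propto\int\sinh(kzy)\,d\nu_1.$$

For $y,z\in(0,1]$, both $\cosh(kzy)/\cosh(kz)$ and $\sinh(kzy)/\sinh(kz)$ differ from $e^{-zY}$ by at most $1-y$. So, for $z\in[0,1]$ and some constants $N_j>0$,
$$\psi_0(z)=N_0\cosh(kz)\big(g_0(z)+O(1/k)\big),\qquad\psi_1(z)=N_1\sinh(kz)\big(g_1(z)+O(1/k)\big),$$
where $g_j(z)=\int e^{-zY}d\nu_j$. The bound on $\int Y\,d\nu_j$ gives $c\le g_j\le1$ and $|g_j'|\le C$.

Insert these formulas in the definition of $\nu_j$. By dominated convergence, the law of $Y$ tends to the Gamma law with density proportional to $Y^{m/2-1}e^{-Y}$. Thus $g_j(z)\to(1+z)^{-m/2}$ uniformly. The normalization $\|\psi_j\|_2=1$ then gives $N_j/N\to1$. Therefore
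$$\psi_0(z)=(1+o(1))\frac{N\cosh kz}{(1+|z|)^{m/2}},\qquad\psi_1(z)=(1+o(1))\frac{N\sinh kz}{(1+|z|)^{m/2}}.\tag{7}$$
Uniformly for $z\ge0$ we have $\varphi(-z)/\varphi(z)=e^{-2kz}+o(1)$. So (7) gives (i), and also (iv) for $y\ge0$.

The eigenvalue equation at $y=1$, together with the integral equation, gives
$$E_0=m\frac{\psi_0'(1)}{\psi_0(1)}=m\Big(k-\frac{\int Ye^{-Y}d\nu_0}{\int e^{-Y}d\nu_0}+o(1)\Big)=mk-\frac{m^2}4+o(1).$$

**Step 2: the cancellation.** For $0\le z<1$ put $B(z)=\int_{\{y>z\}}\psi_0\psi_1\,dn$. By (7), $B(z)\le C\min\{1,k(1-z)\}^{m/2}$, and $B(z)\to\frac12$ when $k(1-z)\to\infty$. Green's formula on the cap $\{y>z\}$ gives
$$|S^{m-1}|(1-z^2)^{m/2}\psi_0(z)^2h'(z)=\delta B(z).$$
At $z=0$ this proves the formula for $\delta$. It follows that
$$h'(z)=(1+o(1))\,\frac{2kB(z)}{\cosh^2kz}\Big(\frac{1+z}{1-z}\Big)^{m/2}>0.$$

Put
$$q(z)=(1-\tanh kz)\Big(\frac{1+z}{1-z+1/k}\Big)^{m/2},$$
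so that $\psi_0(z)q(z)=(1+o(1))N\varphi(-z)$. For $0\le s<k(1-z)$ we have
$$h'(z+s/k)\le Ck\,q(z)\,e^{-2s}(1+s)^{m/2}.$$
Integrating gives $h(1)-h(z)\le Cq(z)$. By dominated convergence, $h(1)-h(z)=(1+o(1))q(z)$ when $k(1-z)\ge\frac12\log\log k$. In the remaining range, $q(z)\le CN^2e^{2k(1-z)}\le CN^2\log k$.

Finally, $\int h^2\psi_0^2\,dn=1$, and $h(1)\to1$ by (7). Hence
$$0\le h(1)^2-1\le C\int_{\{y>0\}}q\,\psi_0^2\,dn\le CN^2\int_0^1\frac{(1-y)^{m/2-1}\,dy}{(1-y+1/k)^{m/2}}\le CN^2\log k.$$
This completes (iii). It also shows that $1-h(z)=(1+o(1))q(z)+O(N^2\log k)$. Since $f(-z)=\psi_0(z)(1-h(z))$, (iv) follows. ∎

By parity,
$$F_t=\frac14\sum_{\sigma,\sigma'=\pm1}(1+\sigma\sigma'e^{-t\delta})\,f(\sigma z)f(\sigma'w).\tag{8}$$
Apply (iv). The additive errors total $o(\delta)\psi_0(z)\psi_0(w)$, while every coefficient in (8) is at least $c\delta$ for $t\ge t_0/2$. By (i), these errors are negligible. Thus, as $k\to\infty$, uniformly in $t\ge t_0/2$ and in $z,w$,
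$$F_t=(1+o(1))\frac{N^2}4\sum_{\sigma,\sigma'}(1+\sigma\sigma'e^{-t\delta})\,\varphi(\sigma z)\varphi(\sigma'w)\asymp\Phi_t(k;z,w).\tag{9}$$
All four terms are now positive.

From here on we also regard these quantities as functions of the vector $\eta=ke$, with $a,b$ fixed. For example,
$$N\varphi(z)=\text{const}\cdot|\eta|^{3m/4}e^{\eta\cdot a-|\eta|}(1+X)^{-m/2},\qquad X=|\eta|+\eta\cdot a=k(1+z).\tag{10}$$
It follows that $\Phi_t\ge e^{-Ck}$, and that $\log\Phi_t$ is $C$-Lipschitz in $\eta$ for $|\eta|\ge1$.

## 4. Relative estimates at real parameters

Define the remainder $Z_t$ by
$$e^{tH_k}(a,b)=e^{t\lambda_0}(F_t+Z_t).\tag{11}$$

**Lemma 6.** For large $k$ and $t\ge t_0$:

(i) $|Z_t|\le k^Ce^{-kt/2}F_t$.

(ii) For each $\rho>0$ there is $c_\rho>0$ such that, for real $\omega$ with $|\omega|\ge\rho k$,
$$|M_t(ke+i\omega)|\le k^Ce^{-c_\rho t|\omega|}\,e^{t\Lambda(k)}F_t.$$

*Proof.* We use the ground-state transform, as in the theory of intrinsic ultracontractivity [DS]. With respect to the probability measure $d\varpi=\psi_0^2\,dn$, define the kernels
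$$u_s^\omega(a,b)=\frac{e^{s(H_k-(\omega\cdot n)^2-\lambda_0)}(a,b)}{\psi_0(z)\psi_0(w)},\qquad u_s=u_s^0,$$
$$U_s=1+e^{-s\delta}h(z)h(w),\qquad W_s=u_s-U_s .$$
Both $u^\omega_s$ and $W_s$ are semigroups, and $0\le u_s^\omega\le u_s$. By (1), it suffices to prove
$$|W_t|\le k^Ce^{-kt/2}U_t,\qquad u_t^\omega\le k^Ce^{-c_\rho t|\omega|}U_t.\tag{12}$$

**Step 1: uniform bounds.** Put $\beta(s)=k\tanh ks$, so that $\beta'=k^2-\beta^2$, and let
$$v(s,y)=(1+\beta)e^{-\beta}\cosh\beta y.$$
Since $|y|(1-\tanh\beta|y|)\le1/(1+\beta)$,
$$\frac{\partial_sv}v=\beta'\Big(\frac1{1+\beta}-1+y\tanh\beta y\Big)\ge-\beta'(1-y^2).$$
On the other hand,
$$-\frac{T_kv}v=-\beta'(1-y^2)-m\beta y\tanh\beta y\le-\beta'(1-y^2).$$
As $v(0,\cdot)=1$, the maximum principle gives $e^{-sT_k}1\le v(s,\cdot)$.

At $s_1=(\log k)/k$ we have $k-1\le\beta\le k$, so $v\le k^C\psi_0$ by (7). The kernel of $e^{-s_1T_k}$ is at most $Cs_1^{-m/2}$. Hence $e^{-2s_1T_k}(a,n)\le k^C\psi_0(z)$ for all $n$. Composing two such kernels and using $E_0\le Ck$ gives $u_{4s_1}\le k^C$.

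Now let $s\ge t_0/2$, so that $s\ge16s_1$ for large $k$. Use this bound on the first and last time intervals of length $4s_1$. In between, use the $L^2$ bounds from (5) and (6). We obtain
$$\sup|W_s|\le k^Ce^{-ks},\qquad\sup u_s^\omega\le k^Ce^{-c_\rho s|\omega|}.\tag{13}$$
If $zw\ge0$, then $U_t\ge1$, and (12) follows.

**Step 2: opposite hemispheres.** By symmetry, assume $z>0>w$. Put $s=t/2$. By (9), $U_s>0$. Both $u_s$ and $U_s$ fix constants and multiply $h$ by $e^{-s\delta}$. Also $h(1)+h\ge\mathbf 1_{\{y\ge0\}}$. Therefore
$$\begin{aligned}\int_{\{y\ge0\}}(u_s+U_s)(n,b)\,d\varpi(n)&\le2\big(h(1)-e^{-s\delta}h(|w|)\big)\\&\le C\Big(\min\{1,t\delta\}+\frac{\varphi(w)}{\varphi(-w)}\Big)\le CU_t(a,b).\end{aligned}$$
The second inequality uses Lemma 5(iii). The third uses (9) and $\psi_0(z)\psi_0(w)\asymp N^2\varphi(z)\varphi(-w)$. The same bound holds for $\int_{\{y\le0\}}(u_s+U_s)(a,n)\,d\varpi(n)$.

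Split $W_t(a,b)=\int W_s(a,n)W_s(n,b)\,d\varpi(n)$ at the equator. On each half, bound the factor that crosses the equator by $u_s+U_s$, and the other factor by (13). This gives the first estimate in (12). The same argument gives the second. ∎

## 5. Relative estimates at complex parameters

We first prove crude bounds on a large complex ball. We then sharpen them using the real estimates.

**Lemma 7.** There is $\rho>0$ with the following property. For large $k$ and $t\ge t_0$, the functions $\lambda_j$, $\psi_j(z)$ and $Z_t$ of $\eta$ extend holomorphically to $\{\zeta\in\mathbb C^d:|\zeta-ke|\le2\rho k\}$. On this ball, (8) and (11) hold, with $H(\zeta)$ in place of $H_k$, and
$$\lambda_j(\zeta)=\zeta\cdot\zeta+O(k),\qquad|\psi_j|+|Z_t|\le e^{Ck}.$$

*Proof.* **Step 1: complex length.** Let $\zeta=\kappa e$, where $\kappa^2=(1+\mu)k^2$ and $|\mu|$ is small. Consider the disc $|\lambda-mk|<k/2$ and the sector $|\arg(\lambda-(m+\frac32)k)|<\pi/4$. By (5), every $\lambda$ outside both satisfies $|\lambda-s|\ge c(s+|\lambda|)$ for all $s\in\operatorname{spec}T_k$.

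Since $0\le k^2(1-y^2)\le T_k$,
$$\big\||T_k-\lambda|^{-1/2}(T_\kappa-T_k)|T_k-\lambda|^{-1/2}\big\|\le C|\mu|.$$
A Neumann series gives $\|(T_\kappa-\lambda)^{-1}\|\le C/(k+|\lambda|)$. It also shows that the Riesz projection for the disc changes by $O(|\mu|)$. So this projection has rank one in each parity sector.

We obtain holomorphic eigenvalues $E_j(\kappa)$ in the disc, and holomorphic eigenfunctions with $\int\psi_j^2=1$ and $\|\psi_j\|_2\le C$. Since $T_\kappa$ is complex symmetric, the projections are $\psi_j\otimes\psi_j$. The rest of $e^{-sT_\kappa}$ is the Dunford integral over the boundary of the sector. For $s\ge1/k$ it has norm at most $Ce^{-(m+3/2)ks}$. Hence $\|Z_s\|_{L^2\to L^2}\le C$ for $s\ge1/k$.

**Step 2: complex points of the sphere.** Let $\mathcal N=\sum_l l\,\Pi_l$ and $\mathcal N_J=\min(\mathcal N,J)$. Multiplication by $y^2$ changes degrees by $0$ or $\pm2$. Hence $\|e^{\theta\mathcal N_J}y^2e^{-\theta\mathcal N_J}\|\le C$ for $0\le\theta\le1$.

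For $g(s)=e^{ks\mathcal N_J}e^{sH_\kappa}g(0)$ and $s\le1/k$, it follows that
$$\tfrac12\partial_s\|g\|_2^2\le\big(\sup_l(kl-l^2)+Ck^2\big)\|g\|_2^2\le Ck^2\|g\|_2^2.$$
Letting $J\to\infty$ gives $\|e^{\mathcal N}e^{H_\kappa/k}\|\le e^{Ck}$. Now
$$\psi_j=e^{-\lambda_j/k}e^{H_\kappa/k}\psi_j,\qquad Z_t=e^{-2\lambda_0/k}e^{H_\kappa/k}Z_{t-2/k}\,e^{H_\kappa/k}.$$
Therefore $\|e^{\mathcal N}\psi_j\|_2+\|e^{\mathcal N}Z_te^{\mathcal N}\|\le e^{Ck}$.

Each rotation generator has norm at most $Cl$ on harmonics of degree $l$. So any such harmonic $\mathcal Y$ satisfies $|\mathcal Y(\mathcal Ra)|\le Ce^{l/2}\|\mathcal Y\|_2$ for $a\in S$ and $\mathcal R$ in a fixed neighbourhood of the identity in $SO(d,\mathbb C)$. Summing over degrees, $\psi_j(\mathcal Ra)$ and $Z_t(\mathcal Ra,\mathcal Rb)$ are holomorphic in $(\kappa,\mathcal R)$ and bounded by $e^{Ck}$.

**Step 3: general $\zeta$.** For small $\rho$, write $\zeta=\kappa\mathcal R^{-1}e$ with $\kappa=\sqrt{\zeta\cdot\zeta}$. Here $\mathcal R=\mathcal R(\zeta/k)$ is holomorphic and comes from complexifying a real-analytic local section of $SO(d)\to S$. By rotation invariance, the functions of Step 2 agree with the given ones for real $\zeta$. The identities (8) and (11) extend by analytic continuation. ∎

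By Cauchy's estimates, for $|\zeta-ke|\le\rho k$,
$$\nabla\lambda_j=2\zeta+O(1),\qquad\nabla^2\lambda_j=2\,\mathrm{Id}+O(1/k).\tag{14}$$

**Lemma 8.** Let $R,C_0\ge1$, and let $g$ be holomorphic near the ball $|\xi|\le R$ in $\mathbb C^d$. Suppose that $|g|\le e^{C_0R}$ on the ball, and $|g(\xi)|\le C_0(1+|\xi|)^d$ at its real points. Then $|g(\xi)|\le Ce^{C|\xi|}$ on the ball, with $C=C(C_0,d)$.

*Proof.* The claim is immediate if $|\xi|\ge R/4$ or $\xi$ is real. Otherwise write $\xi=\xi_0+i\omega$ with $\xi_0,\omega$ real. On the upper half-disc of radius $R/2$, consider
$$s\mapsto\frac{g(\xi_0+s\omega/|\omega|)}{2^dC_0(1+|\xi_0|)^d(s+i)^d}.$$
Its modulus is at most $1$ on the diameter and at most $e^{C_0R}$ on the arc. The harmonic measure of the arc at $i|\omega|$ is at most $C|\omega|/R$. The two-constants theorem gives the claim. ∎

Define
$$G(\xi)=\frac{e^{-t\lambda_0(ke+\xi)}\,e^{tH(ke+\xi)}(a,b)}{F_t(ke)}.\tag{15}$$
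By (11), the numerator equals $(F_t+Z_t)(ke+\xi)$.

**Lemma 9.** If $\rho$ is small enough, then for large $k$, $t\ge t_0$ and complex $|\xi|\le\rho k$,
$$|G(\xi)|\le Ce^{C|\xi|}\max\{1,|e^{-t\delta(ke+\xi)}|\}.$$
Moreover, $|G(\xi)|\le C$ for $|\xi|\le c$.

*Proof.* We apply Lemma 8 three times with $R=\rho k$. Each time we divide by a quantity that is at least $e^{-Ck}$, so Lemma 7 supplies the crude hypothesis. For real $\xi$ we use $|ke+\xi|\ge k+\xi\cdot e$.

*The gap.* By Lemma 5(ii), $\delta(ke+\xi)e^{2\xi\cdot e}/\delta(k)$ is bounded for real $\xi$. Hence, for complex $\xi$,
$$|\delta(ke+\xi)|\le C\delta(k)e^{C|\xi|}.\tag{16}$$
By Cauchy's estimate, $\operatorname{Re}\delta(ke+\xi)\ge0$ for $|\xi|\le c$. So the second assertion of the lemma follows from the first.

*The remainder.* By Lemma 6(i), (9) and the Lipschitz bound for $\log\Phi_t$, for real $\xi$ we have
$$|Z_t(ke+\xi)|\le k^Ce^{-kt_0/4+C\rho k}F_t(ke).$$
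For small $\rho$ and large $k$ this is at most $F_t(ke)$. Hence $|Z_t(ke+\xi)|\le Ce^{C|\xi|}F_t(ke)$ for complex $\xi$.

*The main term.* With $X=k(1+z)$, put
$$\Psi(z)=N\varphi(z)\Big(1+\frac{\log k}{1+X}\Big).$$
We claim that
$$|f(z)|\le C\Psi(z),\qquad\Psi(z)\le CN\big(\varphi(z)+\delta\varphi(-z)\big).\tag{17}$$
For $z\ge0$ both are clear. For $z\le0$,
$$N^2\varphi(-z)/\varphi(z)\asymp e^{-2X}(1+X)^{m/2}\le C/(1+X),$$
so the first inequality follows from Lemma 5(iv). The second is clear if $X\ge\frac14\log k$. Otherwise $\delta\varphi(-z)/\varphi(z)\ge cke^{-2X}\ge c\sqrt k$, which suffices.

A real shift $\xi$ changes $X$ by at most $2|\xi|$. By (10) and (17),
$$|f(ke+\xi;a)|\le C\Psi(z)\,e^{\xi\cdot(a-e)}(1+|\xi|)^d\qquad(\xi\text{ real}).$$
Apply Lemma 8 to $f(ke+\xi;a)e^{-\xi\cdot(a-e)}/\Psi(z)$. With (17), this gives
$$|f(ke+\xi;a)|\le Ce^{C|\xi|}N\big(\varphi(z)+\delta(k)\varphi(-z)\big)\qquad(\xi\text{ complex}).$$

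Insert this in (8), for $\pm a$ and $\pm b$. For the terms with $\sigma\ne\sigma'$, use (16) and
$$|1-e^{-u}|\le2\min\{1,|u|\}\max\{1,|e^{-u}|\}.$$
Since $\delta(k)\le C\min\{1,t\delta(k)\}$, comparison with (9) gives
$$|F_t(ke+\xi)|\le Ce^{C|\xi|}\max\{1,|e^{-t\delta(ke+\xi)}|\}\,F_t(ke).$$
Adding the bound for $Z_t$ completes the proof. ∎

## 6. Proofs of Theorems 1 and 2 and Corollary 3

Take $\eta=ke$ in (4), where $\Lambda'(k)=r/t$. Write $\Lambda(\zeta)=\lambda_0(\zeta)+\varepsilon\,\zeta\cdot\zeta$ and
$$\Theta(\xi)=\Lambda(ke+\xi)-\Lambda(k)-\Lambda'(k)\,\xi\cdot e .$$
Then $\Theta(0)=0$ and $\nabla\Theta(0)=0$. The Hessian $\Sigma=\nabla^2\Theta(0)$ has eigenvalues $\Lambda''(k)$, once, and $\Lambda'(k)/k$, $m$ times. By Section 2 and (14), they lie in $[c,C]$ for all $k\ge0$.

For large $k$ and $t\ge t_0$, Lemma 6(ii) gives
$$\frac{p_t(x;a,b)}{e^{-tI(r/t)}F_t}=\frac1{(2\pi)^d}\int_{|\omega|\le\rho k}e^{t\Theta(i\omega)}G(i\omega)\,d\omega+O(e^{-ckt}).\tag{18}$$
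By (14) and Taylor's formula, both $\operatorname{Re}\Theta(i\omega)$ and $\operatorname{Re}(\Theta(i\omega)-\delta(ke+i\omega))$ are at most $-|\omega|^2/2$. Here we used that the linear terms are purely imaginary. Lemma 9 therefore gives
$$|e^{t\Theta(i\omega)}G(i\omega)|\le Ce^{C|\omega|-t|\omega|^2/2}\qquad(|\omega|\le\rho k).\tag{19}$$

### Theorem 1(a)

We claim that the following hold for large $t$, uniformly in $k\ge0$:

1. $\Theta$ and $G$ are holomorphic and bounded on a fixed ball $|\xi|\le c$.
2. $G(0)=1+O(e^{-ct})$.
3. For each small fixed $c'>0$, the frequencies $|\omega|\ge c'$ contribute an exponentially small amount in $t$ to $p_t/(e^{-tI(r/t)}F_t)$.

For large $k$, these follow from (14), Lemmas 6 and 9, (18) and (19).

For bounded $k$, use analytic perturbation theory for the simple top eigenvalue of $H_k$ [K, Ch. VII], together with compactness. For $|\xi|\le c$ it gives
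$$e^{-t\lambda_0(ke+\xi)}e^{tH(ke+\xi)}=\psi_0\otimes\psi_0+O(e^{-ct})$$
in operator norm. The same holds pointwise, by composing on both sides with the bounded time-one kernel. Also $F_t=\psi_0(z)\psi_0(w)+O(e^{-ct})\asymp1$ for large $t$. This proves 1 and 2, with $G$ still defined by (15). Property 3 follows from (1) and (6), by the argument used for (3).

On a small fixed ball, Taylor expansion now gives
$$e^{t\Theta(i\omega)}G(i\omega)=e^{-t\,\omega\cdot\Sigma\omega/2}\big(G(0)+\text{odd terms}\big)+O\big((|\omega|^2+t|\omega|^4+t^2|\omega|^6)e^{-ct|\omega|^2}\big).$$
The odd terms integrate to zero. The integral is therefore $(2\pi/t)^{d/2}(\det\Sigma)^{-1/2}(1+O(1/t))$, which proves (a). ∎

### Theorem 1(b)

By (a) and a subsequence argument, it suffices to treat sequences along which $t$ converges and $k\to\infty$. By rotation, we may fix $e$. We may also assume that $a$ and $b$ converge, and that the shares of the four terms of (9) in their sum converge to weights $c_{\sigma\sigma'}$.

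Fix a real $\xi$ and replace $ke$ by $ke+\xi$. In (10), $\sqrt X=\sqrt{k/2}\,|e+a|$ changes by $O(k^{-1/2})$. So $N\varphi(z)$ is multiplied by $(1+o(1))e^{\xi\cdot(a-e)}$. The coefficient $1-e^{-t\delta}\sim t\delta$ is multiplied by $(1+o(1))e^{-2\xi\cdot e}$, and $1+e^{-t\delta}\to2$. By (9) and Lemma 6(i),
$$G(\xi)\to\sum_{\sigma,\sigma'}c_{\sigma\sigma'}e^{\xi\cdot u_{\sigma\sigma'}},\qquad u_{\sigma\sigma}=\sigma(a+b)-2e,\quad u_{\sigma,-\sigma}=\sigma(a-b)-4e .$$
By Lemma 9 and (16), the functions $G$ are locally uniformly bounded on $\mathbb C^d$. Montel's theorem and uniqueness from $\mathbb R^d$ extend the convergence to complex $\xi$.

By (14), $\Theta(i\omega)\to-(1+\varepsilon)|\omega|^2$. Dominated convergence in (18), justified by (19), gives
$$\frac{p_t}{P_t}\to\sum_{\sigma,\sigma'}c_{\sigma\sigma'}\exp\Big(-\frac{|u_{\sigma\sigma'}|^2}{4(1+\varepsilon)t}\Big).$$

It remains to identify the terms of positive weight. Compare exponential orders in (9).

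- If $c_{\sigma\sigma}>0$, then $\sigma(z+w)\ge0$ in the limit.
- If $c_{\sigma,-\sigma}>0$, then $\sigma(z-w)=2$ in the limit. Thus $a=\sigma e=-b$ and $u_{\sigma,-\sigma}=-2e$.

In both cases $|u_{\sigma\sigma'}|^2=|a+b|^2+4-4|z+w|$. The weights sum to $1$, so (b) follows. ∎

### Theorem 2

By Theorem 1, $p_t\asymp t^{-d/2}e^{-tI(r/t)}F_t$ outside a compact subset of $[t_0,\infty)\times\mathbb R^d$.

For large $k$, use (9). By (14), $k=r/(2(1+\varepsilon)t)+O(1)$, and a bounded change of $k$ changes $\Phi_t$ by a bounded factor. For bounded $k$ and large $t$, both $F_t$ and the stated factor $\Phi_t$ are comparable to $1$. On the remaining compact set, both sides of the estimate are positive and continuous.

The expansion of $I$ at $0$ follows from $\lambda_0=k^2/d+O(k^4)$. The expansion at infinity follows from Lemma 5(ii). ∎

### Corollary 3

(a) Lemma 5(ii) and $\lambda_0''=2+O(1/k)$ give $\lambda_0'=2k-m+o(1)$. So
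$$k=\frac r{2t}+\frac m2+o(1),\qquad tI(r/t)=\frac{r^2}{4t}+\frac{mr}2+o(1).$$
By (9), $F_t\sim\frac12N^2\varphi(z)\varphi(w)$. Substitute in Theorem 1(b), using
$$\ell=r+2-z-w+o(1),\qquad\ell^2=r^2+2r(2-z-w)+|a+b|^2+4-4(z+w)+o(1).$$

(b) Since $A\le(1+\varepsilon)t\,\mathrm{Id}$, (3) and (4) give $p_t\le Ct^{-C}e^{-r^2/(4(1+\varepsilon)t)}$ for $t\le1$. These times are therefore negligible.

For $t=rs\ge1$, Theorem 2 gives $e^{-\alpha t}p_t\le C(1+r)^Ce^{-r\chi(s)}$, where $\chi(s)=\alpha s+sI(1/s)$. With $\Lambda'(k)=1/s$, we have
$$\chi'(s)=\alpha-\Lambda(k),\qquad\chi''(s)=\frac1{s^3\Lambda''(k)}>0.$$
Thus $\chi$ attains its minimum value $k_\alpha$ at $s_0=1/\Lambda'(k_\alpha)$, and only a neighbourhood of $s_0$ contributes. There Theorem 1(a) applies and $e^{-t\delta}\to0$. Laplace's method in $s$ gives the formula. ∎

## 7. Proof of Theorem 4

We use a Dyson expansion arranged to have positive terms in the Fourier domain, as in the uniformization of Markov chains.

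By the Hermite–Genocchi formula, $e_t[\mu_{l_0},\dots,\mu_{l_j}]$ is the integral of $\exp(\sum s_i\mu_{l_i})$ over the simplex $\{s_i\ge0,\ \sum s_i=t\}$. Since $|l_i-l_{i-1}|\le2$, the terms defining $Q_j$ have Gaussian decay in $l_0$. The Markov property and the expansion $e^{s\Delta_S}=\sum_l e^{s\mu_l}\Pi_l$ then give
$$Q_j(i\omega)=\frac1{j!}\,\mathbb E_{a,b}\,\Xi^j,\qquad\Xi=\int_0^t\big(|\omega|^2-(\omega\cdot n_s)^2\big)\,ds\in[0,t|\omega|^2].$$

By (1), $M_t(i\omega)=e^{-\tau|\omega|^2}\mathbb E_{a,b}\,e^\Xi$. Also $\sum_{j\ge J}\Xi^j/j!\le\min\{e^\Xi,2^{-J}e^{2\Xi}\}$. Hence
$$0\le M_t(i\omega)-e^{-\tau|\omega|^2}\sum_{j<J}Q_j(i\omega)\le M_t(i\omega)\min\{1,2^{-J}e^{t|\omega|^2}\}.$$
The middle expression is the Fourier transform of the error in Theorem 4. It therefore suffices to bound its integral.

By (3), the region $t|\omega|^2\le J/2$ contributes at most $C\,2^{-J}\exp(J/2)$, which decays exponentially in $J$. The complement contributes at most $C\exp(-\varepsilon J/2-c\sqrt J)$. This proves the theorem. ∎
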